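\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}
\makeatletter
  \@addtoreset{claim}{theorem}
\makeatother

\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Var}{V}
\DeclareMathOperator{\mob}{mob}

\title[Higher commutators and finite bases]{Higher commutators and finite
  bases in Mal'cev varieties}
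\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finitely generated Mal'cev varieties in which every finite
algebra is finitely based and remains so when constants are added. The answer
is a decidable condition on higher commutators. The same condition says that
the variety has finitely many subvarieties after any finite number of constants
is added. The result contains the finite basis theorems for residually small
and for supernilpotent Mal'cev varieties. It also shows that all expansions of
groups of squarefree order, and all finite $2$-nilpotent Mal'cev algebras, are
finitely based if their type is finite.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{finitely based} if its identities follow from finitely many
of them. All algebras in this paper are of finite type. Finite groups
\cite{op64} and finite rings \cite{kru73,lvo73} are finitely based, but a
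Mal'cev term alone does not guarantee this. Polin \cite{pol76} found a finite
nonassociative ring without a finite basis, and Bryant \cite{bry82} found a
finite group that loses its finite basis when one element is named by a
constant.

Commutator theory has produced two general positive results. McKenzie
\cite{mck87} proved that a finite algebra generating a residually small
congruence modular variety is finitely based; see \cite{ksw16} for an extension
to varieties with a difference term. Vaughan-Lee \cite{vl83}, and Freese and
McKenzie \cite[Chapter 14]{fm87}, proved the same for finite products of
nilpotent Mal'cev algebras of prime power order. The second hypothesis is best
expressed by Bulatov's higher commutators \cite{bul01}. A congruence $\alpha$
is \emph{supernilpotent} if $[\alpha,\dots,\alpha]=0$ for some number of
arguments, and the algebras in question are the finite Mal'cev algebras whose
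full congruence is supernilpotent \cite{am10}. Outside these two classes even
small algebras have needed separate treatment; an example is Mayr's finite
basis for a nilpotent loop of order $12$ \cite{may24}.

Constants do not change commutators. By Bryant's example, the commutators of an
algebra therefore cannot decide whether it is finitely based. We show that they
do decide the version of the problem in which constants are allowed throughout
the variety. A prime quotient $\delta\prec\theta$ in the congruence lattice of a
finite Mal'cev algebra has \emph{characteristic $p$} if $\theta/\delta$ is
abelian and its classes have $p$-power size. Every abelian prime quotient has a
prime characteristic. If a congruence $\alpha$ is join irreducible, with lower
cover $\alpha^-$, we call $\alpha^-\prec\alpha$ its \emph{top}.

\begin{definition} \label{def:main}
A congruence is \emph{$p$-irreducible} if it is join irreducible and its top has
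characteristic $p$. A finite Mal'cev algebra $\al A$ has \emph{supernilpotent
primary centralizers} if the following holds for every prime $p$ and every
subdirectly irreducible $\al S\in\HS(\al A)$ whose monolith $\mu$ has
characteristic $p$: each $p$-irreducible congruence of $\al S$ that centralizes
$\mu$ is supernilpotent.
\end{definition}

This condition is decidable, since supernilpotence of a congruence is decidable
by a theorem of Mayr and Szendrei \cite{ms21}. We write $\Var(\al A)$ for the
variety generated by $\al A$, and $\Var(\al A)_c$ for the variety of all
expansions of members of $\Var(\al A)$ by $c$ new constants.

\begin{theorem} \label{main}
The following are equivalent for a finite Mal'cev algebra $\al A$.
\begin{enumerate}
\item Every expansion of a finite member of $\Var(\al A)$ by finitely many
  constants (possibly none) is finitely based.
\item For every $c$, the variety $\Var(\al A)_c$ has finitely many subvarieties.
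\item $\al A$ has supernilpotent primary centralizers.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor}
A finite Mal'cev algebra $\al A$ is finitely based in each of the following
cases:
\begin{enumerate}
\item[(a)] the centralizer of the monolith is supernilpotent in every
  subdirectly irreducible member of $\HS(\al A)$;
\item[(b)] $\al A$ is an expansion of a group of squarefree order;
\item[(c)] $\al A$ is nilpotent of class at most $2$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor} given Theorem \ref{main}]
Let $\al S$, $\mu$, $p$ be as in Definition \ref{def:main}, and let $\alpha$ be
a $p$-irreducible congruence centralizing $\mu$. Case (a) is immediate. In case
(b), $p^2$ does not divide $|S|$, so $\alpha=\mu$. In case (c), recall that an
abelian congruence is the direct join of its primary components. Hence the
center $\zeta$ of $\al S$ is $p$-primary, and so is $(\alpha\vee\zeta)/\zeta$,
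which is zero or $p$-irreducible. Thus $\alpha$ is nilpotent with classes of
$p$-power size. Such a congruence is supernilpotent \cite{ms21}.
\end{proof}

In a residually small Mal'cev variety the centralizers of monoliths are abelian
\cite[Chapter 10]{fm87}. So case (a) already contains both of the general
theorems above, as far as Mal'cev algebras are concerned. Supernilpotent
centralizers were studied for another purpose in \cite{may11}.

\begin{example}
The groups $S_4$ and $\mathrm{SL}_2(3)$ satisfy (3), although they are not
nilpotent and generate residually large varieties. The group $\mathrm{GL}_2(3)$
fails (3): its monolith is central of order $2$, and its full congruence is
$2$-irreducible but not nilpotent. Hence its variety contains a finite group
that is not finitely based after some constants are added. In particular,
Theorem \ref{main} does not contain the theorem of Oates and Powell \cite{op64},
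which depends on the absence of constants.
\end{example}

The proof starts from Opr\v sal's description of the higher commutator by the
relation $\Delta(\alpha_1,\dots,\alpha_n)$ \cite{opr16}. By that description, a
commutator of principal congruences vanishes exactly when one equation holds on
a relation generated by the constant tuples and a few others. We prove that
under (3) all statements of this form can be tested on small subalgebras, even
in algebras that are only known to satisfy the identities of $\al A$ in
boundedly many variables (Lemma \ref{local}). This plays the role that the
definability of centrality plays in \cite{mck87}.

We then bound the number of generators of a minimal counterexample. This
strategy, with its use of maximal subalgebras, comes from \cite{op64,kn66}; it
was carried over to general algebras by Kiss and Vovsi \cite{kv95}. Prime
quotients whose characteristic differs from that of the monolith need an
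averaging argument (Lemma \ref{average}). It is related to Kov\'acs's theorem on
matrix semigroup algebras \cite{kov92} and to the work on clonoids in
\cite{mw,fkr}. The necessity of (3) is proved in the last section.

\section{Preliminaries and notation}

Every algebra has a Mal'cev term $q$. Algebras and tuples are written in bold,
and congruences are applied to tuples coordinatewise. The \emph{index} of a
congruence is its number of classes. The \emph{centralizer} of
$\delta\prec\theta$ is the largest $\pi$ with $[\pi,\theta]\le\delta$. A unary
polynomial \emph{collapses} this quotient if it maps $\theta$ into $\delta$. We
identify an atom $\theta$ with the quotient $0\prec\theta$.

Reflexive compatible binary relations are congruences. Hence $\Cg(a,b)$ consists
of the pairs $(f(a),f(b))$ with $f$ a unary polynomial.

We use the binary commutator as in \cite{fm87}, and the properties (HC1)--(HC8)
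of higher commutators \cite{am10,opr16}. Thus higher commutators are monotone,
symmetric and join distributive, and they commute with surjective homomorphisms.
They lie below each argument, they decrease when an argument is added, and a
nested commutator lies below the higher commutator of the same arguments. A
commutator of restrictions to a subalgebra lies below the restriction of the
commutator.

We index the vertices of the $n$-cube by the sets $J\subseteq\{1,\dots,n\}$, the
full set being last. The relation $\Delta(\alpha_1,\dots,\alpha_n)$ is generated
by the tuples that have entry $a$ when $i\notin J$ and entry $b$ when $i\in J$,
where $i\le n$ and $(a,b)\in\alpha_i$. If $\alpha_i=\Cg(a_i,b_i)$ for all $i$,
then it is generated by the constant tuples and the $n$ tuples given by the
pairs $(a_i,b_i)$.

\begin{theorem}[{\cite[Proposition 3.6, Lemmas 4.1 and 4.2]{opr16}}]
\label{delta}
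For each $n\ge2$ there is an idempotent term $q_n$, composed from $q$, for which
the following hold.
\begin{enumerate}
\item[(i)] $(a,\dots,a,b)\in\Delta(\alpha_1,\dots,\alpha_n)$ if and only if
  $(a,b)\in[\alpha_1,\dots,\alpha_n]$.
\item[(ii)] A tuple lies in $\Delta(\alpha_1,\dots,\alpha_n)$ if and only if,
  for each $i$, its restriction to the vertices not containing $i$ lies in
  $\Delta(\alpha_j:j\ne i)$, and its last entry is congruent modulo
  $[\alpha_1,\dots,\alpha_n]$ to the value of $q_n$ on the other entries.
\end{enumerate}
\end{theorem}

In a class of an abelian congruence $q$ is $x-y+z$, and the recursion defining
$q_n$ shows that $q_n$ gives the entry that makes the alternating sum over the
cube zero. The case $n=2$ of the theorem is the familiar fact that
\begin{equation} \label{eq:hom}
[\alpha,\beta]=0\iff q\text{ is a homomorphism on }
\{(x,y,z): x\mathrel\alpha y\mathrel\beta z\}.
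\end{equation}
In particular, if $[\alpha,\beta]=0$, $\tup c\mathrel\alpha\tup d$ and
$\tup u\mathrel\beta\tup v$, then every term $t$ satisfies
\begin{equation} \label{eq:param}
t(\tup d,\tup u)=q\bigl(t(\tup d,\tup v),t(\tup c,\tup v),t(\tup c,\tup u)\bigr).
\end{equation}

Projective prime quotients have the same centralizer and, if abelian, the same
characteristic. We use the next lemma often, mostly without reference.

\begin{lemma} \label{modular}
The following hold in the congruence lattice of a finite algebra.
\begin{enumerate}
\item[(i)] If $\delta\prec\theta$, then a congruence that is minimal among those
  below $\theta$ and not below $\delta$ is join irreducible, and its top is
  perspective to $\delta\prec\theta$.
\item[(ii)] If $\alpha$ is join irreducible and $\alpha\nleq\psi$, then
  $(\alpha\vee\psi)/\psi$ is join irreducible, with top perspective to that of
  $\alpha$. Every join irreducible congruence of the quotient arises in this
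  way.
\item[(iii)] If $\eta_1\wedge\dots\wedge\eta_l=0$, then every prime quotient
  below a congruence $\gamma$ is projective to one between $\eta_j$ and
  $\eta_j\vee\gamma$ for some $j$.
\end{enumerate}
Consequently, centralizers of prime quotients in finite members of $\Var(\al A)$
have index at most $|A|$.
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from modularity. For (iii), apply the
Jordan--H\"older theorem to the chain of the congruences
$\gamma\wedge\eta_1\wedge\dots\wedge\eta_j$. For the last statement, write the
algebra as a quotient of a finite subpower of $\al A$ and let the $\eta_j$ be
the projection kernels.
\end{proof}

\begin{lemma} \label{atom}
Let $\theta$ be an atom of $\Con\al B$ with centralizer $\pi$. Let
$\al C\le\al B$ meet every $\pi$-class, and suppose that $\theta|_C\ne0$. Then
$C$ is a union of $\theta$-classes, and $\theta|_C$ is an atom of $\Con\al C$
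with centralizer $\pi|_C$. A polynomial that collapses $\theta|_C$ also
collapses $\theta$.
\end{lemma}

\begin{proof}
Take any $(c,d)\in\theta|_C$ with $c\ne d$, and let $(a,b)\in\theta$, $a\in C$.
Write $(a,b)=(t(c,\tup u),t(d,\tup u))$ and choose $\tup v$ in $C$ with
$\tup u\mathrel\pi\tup v$. By \eqref{eq:param},
$b=q(t(d,\tup v),t(c,\tup v),a)$. So $b\in C$ and $(a,b)\in\Cg^{\al C}(c,d)$.

The centralizer of $\theta|_C$ contains $\pi|_C$, so it is $\beta|_C$ for some
congruence $\beta\ge\pi$ of $\al B$. All pairs in $\theta$ are polynomial images
of $(c,d)$. To see that $\beta$ centralizes $\theta$, it is therefore enough to
show that $t(c,\tup u)=t(d,\tup u)$ implies $t(c,\tup v)=t(d,\tup v)$ whenever
$\tup u\mathrel\beta\tup v$. Neither equality is affected if $\tup u,\tup v$ are
replaced by $\pi$-congruent tuples in $C$, and there the implication holds.
Hence $\beta=\pi$.

Finally, let $f$ collapse $\theta|_C$ and let $(a,b)\in\theta$. Choose $a'\in C$
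with $a\mathrel\pi a'$ and put $b'=q(b,a,a')$. Then $(a',b')\in\theta|_C$. By
\eqref{eq:hom}, $b=q(b',a',a)$ and $f(b)=q(f(b'),f(a'),f(a))=f(a)$.
\end{proof}

We need the following facts on minimal sets, from \cite[Theorems 2.8, 4.31, 8.5
and 13.9, and Lemma 6.2]{hm88}.

\begin{theorem} \label{minimal}
Every prime quotient $\delta\prec\theta$ of a finite Mal'cev algebra $\al B$ has
a minimal set $W=e(B)$, where $e$ is an idempotent unary polynomial and
$\delta|_W\ne\theta|_W$. Projective quotients have the same minimal sets. If the
quotient is nonabelian, then $|W|=2$. If it has characteristic $p$, then $W$ can
be identified with $K^r$, for a finite field $K$ of characteristic $p$, so that
every polynomial operation preserving $W$ has the form
\[
f(x_1,\dots,x_n)^{(i)}=\sum_j a_jx_j^{(i)}+h_i\qquad(1\le i\le r).
\]
Here the coefficients $a_j\in K$ do not depend on $i$, and $h_i$ depends only on
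the coordinates $x_j^{(i')}$ with $i'<i$.
\end{theorem}

In both cases, a long enough composition of polynomial maps $W\to W$ that are
not permutations is constant. The inverse of a polynomial permutation of $W$ is
one of its powers. In the abelian case the unary maps with coefficient $1$ form
a $p$-group, and $eq(x,y,z)$ has coefficients $1,-1,1$.

Now let $\mu$ be an atom of characteristic $p$ in $\Con\al B$, with centralizer
$\nu$. Each class $o/\mu$ is an $\FF_p$-vector space with zero $o$ and addition
$q(x,o,y)$. For $v\mathrel\mu u\mathrel\nu o$ we write $v-u$ for the element
$q(v,u,o)$ of this space. By \eqref{eq:hom}, $q(v,u,z)=(v-u)+z$ for
$z\in o/\mu$. Also, if $o\mathrel\nu o'$, then $z\mapsto q(z,o,o')$ is an
isomorphism $o/\mu\to o'/\mu$ that respects these differences. So linear
relations between differences do not depend on the choice of $o$ in the
$\nu$-class.

\begin{lemma} \label{theta}
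Let $\al R\le\al B^s$ consist of tuples whose entries are pairwise
$\nu$-congruent, and let $c_1,\dots,c_s\in\FF_p$. Then
\[
\Theta=\Bigl\{(\tup u,\tup v)\in R^2:\tup u\mathrel\mu\tup v,\
\sum_j c_j(v_j-u_j)=0\Bigr\}
\]
is a congruence of $\al R$.
\end{lemma}

\begin{proof}
Compute the sum with $o=u_1$. By \eqref{eq:hom}, it is a homomorphism from the
algebra of all $\mu$-congruent pairs $(\tup u,\tup v)$ to $\al B$. The pairs on
which it equals $u_1$ thus form a reflexive compatible relation.
\end{proof}

A \emph{form} on $B^d$ is a formal $\FF_p$-linear combination
$\lambda=\sum_{j=1}^sc_j[\tup y_j]$ of tuples, called its \emph{points}. Maps
act on forms by acting on points. The form is \emph{$M$-null} if its image in
$(B/\eta)^d$ is zero for every congruence $\eta$ of index at most $M$. The
\emph{cube form} of pairs $(a_1,b_1),\dots,(a_d,b_d)$ is
$\sum_J(-1)^{d-|J|}[\tup y_J]$, where the $i$-th entry of $\tup y_J$ is $b_i$ if
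$i\in J$, and $a_i$ otherwise.

\begin{definition}
Let $\cU$ be a variety containing $\al B/\mu$. A \emph{$\cU$-pair} is a pair
$(P,Q)$ of polynomials obtained by substituting polynomials of $\al B$ into an
identity of $\cU$. A form $\sum c_j[\tup y_j]$ with $\nu$-congruent points
\emph{annihilates $\cU$ in $\al B$} if
\[
\sum_jc_j\bigl(Q(\tup y_j)-P(\tup y_j)\bigr)=0
\quad\text{for all $\cU$-pairs $(P,Q)$.}
\]
\end{definition}

Let $R$ be the set of tuples $(f(\tup y_j))_j$ with $f$ a polynomial. It is
generated by the constant tuples and $d$ others. The form annihilates $\cU$
exactly when $\al R/\Theta\in\cU$. \emph{It is therefore enough to check the
identities in a basis of $\cU$.} The annihilating forms supported on one
$\nu$-class of $B^d$ make up a vector space, and polynomial maps send
annihilating forms to annihilating forms.

\section{Algebras with many generators}

In this section we show that if an algebra needs many generators, then every
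tuple is tied by a suitable form to tuples that do not generate it. The
\emph{core} of a subalgebra $\al L$ is the largest congruence $\kappa$ such that
$L$ is a union of $\kappa$-classes. If $\al L$ is maximal and $\beta\nleq\kappa$,
then $L$ meets every $\beta$-class, because the classes that meet $L$ form a
larger subalgebra.

\begin{lemma} \label{core}
Let $\al L$ be a maximal subalgebra of $\al E$ with core $0$, and let $\pi$ be
the centralizer of an atom $\theta$. Then $\pi|_L=0$.
\end{lemma}

\begin{proof}
The relation $\{(x,q(x,a,b)):a,b\in L,\ x\mathrel\theta a\mathrel\pi b\}$ is
compatible by \eqref{eq:hom}. It is reflexive since $L$ meets every
$\theta$-class. So it is a congruence, and $L$ is a union of its classes. Hence
it is $0$. It contains $\pi|_L$, as we see by taking $x=a$.
\end{proof}

\begin{lemma} \label{average}
Let $\ell\ne p$ be primes. Let $\al X=(X,q)$ be a finite Mal'cev algebra of
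$\ell$-power order in which any two classes of the same congruence have equal
size. Let $\chi$ be a homomorphism from $\al X$ to $(Y,x-y+z)$, where $Y$ is an
$\FF_\ell$-vector space. Then for all $M$ and $\tup b\in X^d$ there is a form
$\lambda'$ over $\FF_p$ such that $[\tup b]-\lambda'$ is $M$-null and, for each
point $\tup y$ of $\lambda'$, the entries of $\chi(\tup y)$ span a space of
dimension at most $2M$.
\end{lemma}

\begin{proof}
Let $u(\tup y,\beta)$ be the average of all $[\tup z]$ with
$\tup z\mathrel\beta\tup y$. It exists over $\FF_p$, because the number of these
tuples is a power of $\ell$. Its image modulo $\eta$ is the average over the
$(\beta\vee\eta)/\eta$-class of the image of $\tup y$, so for fixed $\tup y$ it
depends only on $\beta\vee\eta$.

Let $\mob$ be the M\"obius function of $\Con\al X$. Weisner's theorem
\cite[Section 3.9]{sta12} says that if $\beta_0<\varepsilon$, then the values
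$\mob(\beta_0,\beta)$, over all $\beta\ge\beta_0$ with a given join
$\beta\vee\varepsilon$, sum to zero. Taking
$\varepsilon=\beta_0\vee(\eta\wedge\beta_1)$, we see that
\begin{equation} \label{eq:weisner}
\sum_{\beta_0\le\beta\le\beta_1}\mob(\beta_0,\beta)\,u(\tup y,\beta)
\end{equation}
vanishes modulo $\eta$ whenever $\eta\wedge\beta_1\nleq\beta_0$.

By M\"obius inversion, $[\tup b]=u(\tup b,0)$ is the sum over all $\beta_0$ of
the forms \eqref{eq:weisner} with $\tup y=\tup b$ and $\beta_1=1$. The summands
for which $\beta_0$ has index greater than $M$ are $M$-null. So, up to an
$M$-null form, $[\tup b]$ is a combination of forms $u(\tup b,\beta_1)$ with
$\beta_1$ of index at most $M$. Each of them equals $u(\tup y,\beta_1)$ for a
tuple $\tup y$ with at most $M$ distinct entries.

Fix such a $\tup y$. For any $\beta_1$, let $D(\beta_1)$ be the dimension of the
space $\{\chi(x)-\chi(x'):x\mathrel{\beta_1}x'\}$. Suppose that
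$D=D(\beta_1)\ge M$, and put $\beta_0=\beta_1\wedge\ker\chi$. A $\beta_1$-class
contains $\ell^D>M$ classes of $\beta_0$. Hence $\eta\wedge\beta_1\nleq\beta_0$
for every $\eta$ of index at most $M$, and \eqref{eq:weisner} is $M$-null. The
interval from $\beta_0$ to $\beta_1$ is the subspace lattice of $\FF_\ell^D$, so
$\mob(\beta_0,\beta_1)=\pm\ell^{D(D-1)/2}$ is invertible in $\FF_p$. We may
therefore replace $u(\tup y,\beta_1)$ by a combination of forms
$u(\tup y,\beta)$ with $D(\beta)<D$. We repeat this until $D(\beta)<M$ in all
terms. All remaining points have the required property.
\end{proof}

\begin{proposition} \label{forms}
Let $\cV$ be a locally finite Mal'cev variety. For all $M$ and $k_0$ there is a
number $K$ with the following property. Let $\al E$ be a finite Mal'cev algebra,
$\nu\in\Con\al E$ and $Z\subseteq E$. Suppose that
\begin{itemize}
\item all $K$-generated subalgebras of $\al E$ belong to $\cV$;
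\item $\nu$ and the centralizers of all prime quotients have index at most $M$;
\item $\al E$ is not generated by $Z$ and $K$ further elements.
\end{itemize}
Let $p$ be a prime and $\tup x\in E^N$. Then there are a $\cV$-free algebra
$\al F$ of rank at most $K$, a homomorphism $\varphi\colon\al F\to\al E$, a form
$\lambda$ over $\FF_p$ on $F^d$ with $d\le K$, and a polynomial map
$g\colon E^d\to E^N$, such that the points of $\lambda$ have $\nu$-congruent
images and
\[
g(\varphi(\lambda))-[\tup x]
\]
is a combination of tuples that lie in proper subalgebras containing $Z$.
Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda$ is $M$-null;
\item[(b)] $\lambda$ is the cube form of $k_0$ pairs, each of which generates a
  $p$-irreducible congruence of $\al F$ and is mapped to a pair that generates a
  $p$-irreducible congruence of $\al E$ below $\nu$.
\end{enumerate}
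\end{proposition}

\begin{proof}
Let $f(n)$ be the size of the $\cV$-free algebra of rank $n$. Choose
$t_1>\max\{k_0,f(3M+1)\}$ and put $t=Mt_1$. Choose $K$ larger than $3M+1$,
$2t+M^t$ and $Mf(M+1)^t$.

Consider the maximal subalgebras $\al L$ of $\al E$ that contain $Z$. If $\kappa$
is the core of $\al L$, then $|L/\kappa|\le M$ by Lemma \ref{core}. So
$\al E/\kappa$ has $M+1$ generators and at most $f(M+1)$ elements. Write the meet
of $\nu$ and all these cores as $\nu\wedge\kappa_1\wedge\dots\wedge\kappa_l$ with
$l$ minimal, where $\kappa_i$ is the core of $\al L_i$. A transversal of this meet
lies in no $\al L$, so together with $Z$ it generates $\al E$. Hence $l\ge t$.

For $i\le t$ choose $\alpha_i$ minimal such that
\[
\alpha_i\le\nu\wedge\bigwedge_{j\ne i}\kappa_j
\quad\text{and}\quad\alpha_i\nleq\kappa_i.
\]
Then $\alpha_i$ is join irreducible and $\alpha_i^-=\alpha_i\wedge\kappa_i$. Let
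$\pi_i$ be the centralizer of its top. Note that $\kappa_i\le\pi_i$.

\begin{claim}
Let $I\subseteq\{1,\dots,t\}$, and let $(a_i,b_i)$ generate $\alpha_i$ for
$i\in I$. There is a polynomial map $g\colon E^I\to E^N$ such that
$g(\tup b)=\tup x$, and $g(\tup y)\in L_i^N$ whenever
$\tup y\in\prod_j\{a_j,b_j\}$ and $y_i=a_i$.
\end{claim}

Choose $\tup x^i\in L_i^N$ that is $\alpha_i$-congruent to $\tup x$, and a unary
polynomial map $g_i$ with $g_i(a_i)=\tup x^i$ and $g_i(b_i)=\tup x$. Start with
the constant map $g=\tup x$, and for each $i\in I$ in turn replace $g$ by
$q(g_i(y_i),\tup x,g)$. The resulting map sends $\tup b$ to $\tup x$, and it has
value $\tup x^i$ when only $b_i$ is changed to $a_i$. Changing the other entries
does not change this value modulo $\kappa_i$. This proves the claim.

\smallskip
Let $\varphi$ map a free algebra $\al F$ of rank at most $K$ onto the subalgebra
generated by a transversal of $\pi_1\wedge\dots\wedge\pi_t$ and one generating
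pair of each $\alpha_i$. By Lemma \ref{atom},
$\varphi^{-1}(\alpha_i^-)\prec\varphi^{-1}(\alpha_i)$, and this quotient has
centralizer $\varphi^{-1}(\pi_i)$. Let $\gamma_i$ be a join irreducible congruence
of $\al F$ obtained from it by Lemma \ref{modular}(i). Every generating pair of
$\gamma_i$ is mapped to a generating pair of $\alpha_i$.

Suppose first that $M$ of the $\gamma_i$ have pairwise nonprojective tops. Let
$\lambda$ be the cube form of generating pairs of these. If $\eta$ has index at
most $M$, then the interval above $\eta$ has length less than $M$, so it contains
fewer than $M$ pairwise nonprojective prime quotients. By Lemma
\ref{modular}(ii), $\eta$ contains one of our pairs, and so $\lambda$ vanishes
modulo $\eta$. With Claim 1 this gives (a).

Otherwise there is a set $I$ of $t_1$ indices for which the tops of the
$\gamma_i$ are projective. The congruences $\varphi^{-1}(\pi_i)$, $i\in I$, are
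then equal. By the choice of $\varphi$, the $\pi_i$ are equal to a single
congruence $\pi$. Since $\alpha_i\le\kappa_j\le\pi$ for $j\ne i$ in $I$, the tops
of the $\alpha_i$ and $\gamma_i$ are abelian. They have a common characteristic
$\ell$. If $\ell=p$, then Claim 1 gives (b).

Assume that $\ell\ne p$. Let $W=e(F)$ be a common minimal set of the tops of the
$\gamma_i$, $i\in I$, and fix $a\in W$. The maps $z\mapsto eq(y,x,z)$ with
$x,y\in W$ are polynomial permutations of $W$ taking $x$ to $y$. So each
$\gamma_i$ has a generating pair $(a,b_i)$ in $W$. Let $X$ be the intersection of
$W$ with the class of $a$ modulo $\bigvee_{i\in I}\gamma_i$. The same
permutations show that $|X|$ divides $|W|$, and that the classes of any
congruence of $(X,eq)$ have equal size.

Put $\kappa=\bigwedge_{i\in I}\kappa_i$ and $L=\bigcap_{i\in I}L_i$. Let
$\chi\colon\al F\to\al E/\kappa$ be induced by $\varphi$, and put $o=\chi(a)$. Let
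$\alpha$ be the join of the atoms $(\alpha_i\vee\kappa)/\kappa$, $i\in I$. It lies
below $\pi/\kappa$ and is centralized by $\pi/\kappa$. So $Y=o/\alpha$ is an
$\FF_\ell$-vector space with zero $o$. Polynomials are affine on $Y$, so the
Mal'cev operation induced by $eq$ on $\chi(X)$ is $x-y+z$. Lemma \ref{average}
now gives a form $\lambda=[\tup b]-\lambda'$ on $X^I$ that is $M$-null in
$(X,eq)$, and hence in $\al F$. Take $g$ from Claim 1 for the pairs
$(\varphi(a),\varphi(b_i))$.

It remains to consider a point $\tup y$ of $\lambda'$. Choose at most $2M$
elements $z\in Y$ that span the entries of $\chi(\tup y)$, and let
$\beta\le\alpha$ be generated by the pairs $(o,z)$. Modulo $\kappa$, the tuple
$g(\varphi(\tup y))$ is $\beta$-congruent to
$g(\varphi(a),\dots,\varphi(a))\in L^N$. So it is enough to show that $L/\kappa$
misses some $\beta$-class.

Suppose that it meets them all. By Lemma \ref{core}, the abelian atom
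$(\alpha_i\vee\kappa_i)/\kappa_i$ is trivial on $L_i/\kappa_i$. Hence $\alpha$ is
trivial on $L/\kappa$, and therefore $\beta=\alpha$. So $o/\beta$ contains the
$t_1$ distinct elements $\chi(b_i)$. But by \eqref{eq:param}, $o/\beta$ lies in
the subalgebra generated by $o$, the elements $z$, and a transversal of
$\pi/\kappa$. This subalgebra has at most $f(3M+1)<t_1$ elements, a contradiction.
\end{proof}

\section{Identities with constants}

In this section and the next, $\al A$ is a finite Mal'cev algebra with
supernilpotent primary centralizers, and $m=|A|$. If $\mu$ is an atom of
characteristic $p$ in the congruence lattice of a finite algebra, then
$\sigma(\mu)$ denotes the join of all $p$-irreducible congruences that
centralize $\mu$.

A join of finitely many supernilpotent congruences is supernilpotent, by join
distributivity. So we can fix $k_0\ge2$ such that the $k_0$-ary commutator
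$[\sigma(\mu),\dots,\sigma(\mu)]$ vanishes whenever $\mu$ is the abelian
monolith of a subdirectly irreducible member of $\HS(\al A)$.

\begin{lemma} \label{sigma}
Let $\al B\in\Var(\al A)$ be finite, let $\mu$ be an atom of characteristic $p$,
and let $\psi$ be maximal with $\psi\wedge\mu=0$. Then the $k_0$-ary commutator
$[\sigma(\mu),\dots,\sigma(\mu)]$ lies below $\psi$.
\end{lemma}

\begin{proof}
Write $\al B$ as a quotient of a finite subpower $\al D$ of $\al A$, with
projection kernels $\eta_j$. The preimage $\psi'$ of $\psi$ has a unique upper
cover $\psi''$. This quotient has characteristic $p$, and its centralizer $\nu'$
is the preimage of the centralizer of $\mu$. Let $\sigma'$ be the join of the
$p$-irreducible congruences below $\nu'$. It maps onto $\sigma(\mu)$. So it is
enough to show that the $k_0$-ary commutator $\gamma=[\sigma',\dots,\sigma']$
lies below $\psi'$.

Suppose not. Then $\gamma\wedge\psi'\prec\gamma\wedge\psi''$ is perspective to
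$\psi'\prec\psi''$. It is also projective to some $\delta\prec\theta$ between
$\eta_j$ and $\eta_j\vee\gamma$. Choose $\rho\ge\delta$ maximal with
$\rho\ngeq\theta$. Then $\al D/\rho\in\HS(\al A)$ is subdirectly irreducible, and
its monolith has characteristic $p$ and centralizer $\nu'/\rho$. The choice of
$k_0$ gives $\gamma\le\rho$. Hence $\theta\le\eta_j\vee\gamma\le\rho$, a
contradiction.
\end{proof}

Let $\cU_i$ be the variety generated by the members of $\HS(\al A)$ with at most
$i$ elements. Thus $\cU_1$ is trivial and $\cU_m=\Var(\al A)$. Every finite
$\al B\in\cU_i$ has a \emph{standard presentation} $\al B=\al D/\psi$. Here
$\al D$ is a finite subdirect product of subdirectly irreducible algebras
$\al D/\eta_j\in\HS(\al A)$ with at most $i$ elements. The proper subalgebras and
proper quotients of these factors lie in $\cU_{i-1}$.

\begin{lemma} \label{values}
Let $\al B\in\cU_i$ be finite and subdirectly irreducible, with monolith $\mu$.
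Suppose that an identity $P\approx Q$ of $\cU_{i-1}$ fails at a tuple $\tup u$.
Then $(P(\tup u),Q(\tup u))\in\mu$, and $\Sg(\tup u)$ meets every class of the
centralizer of $\mu$.
\end{lemma}

\begin{proof}
Take a standard presentation, lift $\tup u$ to $\tup v$, and put
$\gamma=\Cg(P(\tup v),Q(\tup v))$. For each $j$, either $\gamma\le\eta_j$, or
$\eta_j\prec\eta_j\vee\gamma$ and $\tup v$ generates $\al D$ modulo $\eta_j$. So
$0$ is a meet of lower covers of $\gamma$, and the interval below $\gamma$ is
complemented. The interval from $\psi$ to $\psi\vee\gamma$ is then complemented
too. It has only one atom, so $(\psi\vee\gamma)/\psi=\mu$. This quotient is
projective to some $\eta_j\prec\eta_j\vee\gamma$. Its centralizer thus contains
$\eta_j$, and $\Sg(\tup v)$ meets every class of $\eta_j$.
\end{proof}

\begin{lemma} \label{annihilate}
Let $\al B\in\cU_i$ be finite. Let $\mu$ be an atom of characteristic $p$ with
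centralizer $\nu$, and suppose that $\al B/\mu\in\cU_{i-1}$. The following forms
annihilate $\cU_{i-1}$ in $\al B$.
\begin{enumerate}
\item[(i)] The image on $B^{sd}$ of an $m^s$-null form on $F^d$ under a
  homomorphism $\al F\to\al B^s$, provided that $\al F$ is free in $\cU_i$ and
  the images of the points are $\nu$-congruent.
\item[(ii)] A form $\sum_J(-1)^{k_0-|J|}[\tup y_J]$ over the $k_0$-cube, provided
  that each coordinate of $(\tup y_J)_J$ lies in
  $\Delta(\sigma(\mu),\dots,\sigma(\mu))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(P,Q)$ be a $\cU_{i-1}$-pair.

(i) Take a standard presentation. Lift the parameters of the substituted
polynomials to $\al D$, and lift the homomorphism to $\al F\to\al D^s$. Let
$u_e,v_e\in D$ be the values of $P,Q$ at the lifted image of the $e$-th point.
Regard its coefficient $c_e$ as a nonnegative integer. Start with $o=u_1$, and
for each $e$ apply $c_e$ times the map $x\mapsto q(v_e,u_e,x)$. Call the result
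$z$. We must show that $(o,z)\in\psi$.

If not, then $\gamma=\Cg(o,z)$ maps onto $\mu$. For each $j$, the image of
$\gamma$ in $\al D/\eta_j$ lies in the monolith. By Lemma \ref{modular}(iii),
there is a $j$ such that $(o,z)\notin\eta_j$ and the monolith of $\al D/\eta_j$
is projective to $\mu$. This monolith has characteristic $p$, and all $u_e$ are
congruent modulo its centralizer. In $\al D/\eta_j$ we therefore have
$z-o=\sum c_e(v_e-u_e)$. The difference $v_e-u_e$ depends only on the image of the
$e$-th point under $\al F\to(\al D/\eta_j)^s$. Since the form is $m^s$-null, the
sum is zero, a contradiction.

(ii) Put $o=P(\tup y_\emptyset)$. The tuple
$(q(Q(\tup y_J),P(\tup y_J),o))_J$ lies in
$\Delta(\sigma(\mu),\dots,\sigma(\mu))$, and its entries lie in $o/\mu$. By Lemma
\ref{sigma}, $\mu\wedge[\sigma(\mu),\dots,\sigma(\mu)]=0$. By Theorem
\ref{delta}(ii), the last entry is the value of $q_{k_0}$ on the others. So the
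alternating sum vanishes.
\end{proof}

The next proposition says that a failure of an equation can always be moved into
a small subalgebra. The bound does not depend on the number of parameters.

\begin{proposition} \label{witness}
For every $s$ there is a number $k$ such that the following hold for all finite
$\al B\in\Var(\al A)$.
\begin{enumerate}
\item[(i)] Let $P,Q$ be polynomials with parameters in $Z\subseteq B$. If they
  agree on every subalgebra generated by $Z$ and $k$ further elements, then they
  agree on $\al B$.
\item[(ii)] Let $\al R\le\al B^s$ contain the constant tuples. Let $P,Q$ be
  polynomials of $\al B$ in $sN$ variables, viewed as functions on $R^N$. If they
  agree on every subalgebra of $\al R$ generated by the constant tuples and $k$
  further tuples, then they agree on $\al R$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both parts together. In (i), put $\al E=\al B$ and regard it as a
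subalgebra of $\al B^1$. In (ii), put $\al E=\al R$ and let $Z$ be the set of
constant tuples. Call a tuple in $E^N$ \emph{small} if it lies in a subalgebra
generated by $Z$ and $k$ further elements. We take $k$ to be at least $m^s$, and
at least the number $K$ of Proposition \ref{forms} for $M=m^s$ and each $\cU_i$.

\begin{claim}
The proposition holds if $\al B\in\cU_i$ and $(P,Q)$ is obtained from an identity
of $\cU_{i-1}$ by substituting the parameters for some of the variables.
\end{claim}

Take a counterexample with $|B|$ minimal and then $|E|$ minimal, and let
$P(\tup x)\ne Q(\tup x)$. The hypothesis passes to quotients of $\al B$, since
small tuples lift to small tuples. So $\al B$ is subdirectly irreducible. By
minimality, $P$ and $Q$ also agree on all proper subalgebras of $\al E$ that
contain $Z$. Let $\mu$ be the monolith and $\nu$ its centralizer, which has index
at most $m$. Since $|E|>k$, we have $\nu\ne0$. So $\mu$ is abelian, say of
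characteristic $p$. By Lemma \ref{values}, $\al B/\mu\in\cU_{i-1}$.

Apply Proposition \ref{forms} to $\al E$, to $\tup x$, and to the congruence that
$\nu$ induces coordinatewise. View $\varphi(\lambda)$ as a form on a power of
$B$. It annihilates $\cU_{i-1}$ by Lemma \ref{annihilate}. In case (b) we use here
that the projections $\al E\to\al B$ are surjective, so that they map our
$p$-irreducible congruences into $\sigma(\mu)$. Hence $g(\varphi(\lambda))$
annihilates $\cU_{i-1}$ as well. This form is $[\tup x]$ plus a combination of
tuples at which $P=Q$. So $P(\tup x)=Q(\tup x)$, a contradiction.

\smallskip
In general, write $P,Q$ as terms in variables $\tup z,\tup x$, where $\tup z$
stands for the parameters. We construct terms $Q_1,\dots,Q_m$ such that
$P\approx Q_i$ holds in $\cU_i$, and $Q_i$ agrees with $Q$ on $E^N$ when the
parameters are substituted. The term $Q_m$ then finishes the proof.

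Put $Q_1=Q$, and suppose that $Q_{i-1}$ is given. Let $\al G$ be the
$\Var(\al A)$-free algebra on $\tup z,\tup x$. In (i), define small tuples in
$G^N$ with the entries of $\tup z$ in place of $Z$. In (ii), define them with
respect to the relation on $\al G$ generated by the constant tuples and the $N$
blocks of $\tup x$. Let $\Lambda$ be generated by the pairs
$(P(\tup z,\tup y),Q_{i-1}(\tup z,\tup y))$ with $\tup y$ small. Let $\tau$ be the
least congruence with $\al G/\tau\in\cU_i$.

Claim 1 for $\al G/(\tau\vee\Lambda)$ gives $(P,Q_{i-1})\in\tau\vee\Lambda$. By
permutability, there is a term $Q_i$ with
$P\mathrel\tau Q_i\mathrel\Lambda Q_{i-1}$. Evaluation at the parameters and at
any point of $E^N$ sends small tuples to small tuples, and on these
$P=Q=Q_{i-1}$. So its kernel contains $\Lambda$. Hence $Q_i$ agrees with
$Q_{i-1}$ on $E^N$.
\end{proof}

\section{A local--global principle, and finite bases}

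For a subvariety $\cV$ of $\Var(\al A)$ and $n\ge3$, let $\cV^{(n)}$ be defined by
the $n$-variable identities of $\cV$. Its members are the algebras whose
$n$-generated subalgebras lie in $\cV$. It is a Mal'cev variety, and it is
finitely based by a theorem of Birkhoff \cite{bir35}.

\begin{lemma} \label{local}
Let $s,h,d$ be positive integers, and let $k$ be given for $s$ by Proposition
\ref{witness}. Then the following holds for all sufficiently large $n$.

Let $\al S\in\cV^{(n)}$, let $Z\subseteq S$ have at most $d$ elements, and let
$T\subseteq Z^s$. For a subalgebra $\al B$ containing $Z$, let
$\al R_B\le\al B^s$ be generated by $T$ and the constant tuples. Let
$\varepsilon$ be an equation between two polynomials in $hs$ variables with
parameters in $Z$. If $\varepsilon$ holds on $(R_B)^h$ whenever $\al B$ is
generated by $Z$ and $k$ further elements, then it holds on $(R_S)^h$.
\end{lemma}

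\begin{proof}
Let $a$ be the largest arity of a basic operation. Put $k'=k+h+a$, and take
$n\ge d+s(k'+1)+2k$. The finitely generated subalgebras used below have at most
$n$ generators, so they are finite members of $\cV$.

For a list $\rho$ of at most $k'+1$ tuples from $B^s$, let $R_B(\rho)$ be
generated by $R_B$ and $\rho$. Call $\rho$ \emph{good} if $\varepsilon$ holds on
$R_B(\rho)$ whenever $\al B$ is generated by $Z$, the entries of $\rho$, and $k$
further elements. The empty list is good by assumption.

\begin{claim}
If $\rho$ is good, then $\varepsilon$ holds on $R_B(\rho)$ for every finite
subalgebra $\al B\in\cV$ that contains $Z$ and the entries of $\rho$.
\end{claim}

Express the tuples in a failure of $\varepsilon$ by terms in $T$, $\rho$ and some
constant tuples. Regard the values of the constant tuples as variables. We get
two different polynomial functions whose parameters are elements of $Z$ and
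entries of $\rho$. Proposition \ref{witness}(i) shows that $\rho$ is not good.

\smallskip
Call $\tup r\in S^s$ \emph{harmless} if $(\rho,\tup r)$ is good for every good list
$\rho$ of length at most $k$.

\begin{claim}
If $\tup r$ is harmless, then $(\rho,\tup r)$ is good for every good list $\rho$ of
length at most $k'$.
\end{claim}

Suppose that $\varepsilon$ fails on $R_B(\rho,\tup r)$, with $\al B$ as in the
definition of a good list. Express the tuples involved by terms in $\tup r$ and
in some members of $R_B(\rho)$. Regard the latter as variables, and the entries of
$\tup r$ as parameters. By Proposition \ref{witness}(ii), $\varepsilon$ fails on
$R_B(\rho',\tup r)$ for a list $\rho'$ of $k$ members of $R_B(\rho)$. By Claim 1,
$(\rho',\tup r)$ is not good.

However, $\rho'$ is good. Indeed, let $\al C$ be generated by $Z$, the entries of
$\rho'$, and $k$ further elements, and put $B'=\Sg(B\cup C)$. Then
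$R_C(\rho')\subseteq R_{B'}(\rho)$, and $\varepsilon$ holds on the latter by
Claim 1. This contradicts the choice of $\tup r$.

\smallskip
The members of $T$ and all constant tuples are harmless, by Claim 1. Let $f$ be a
basic operation, let $\tup r_1,\dots,\tup r_j$ be harmless, and let $\rho$ be good
of length at most $k$. By Claim 2, $(\rho,\tup r_1,\dots,\tup r_j)$ is good. By
Claim 1, so is $(\rho,f(\tup r_1,\dots,\tup r_j))$. Hence every member of $R_S$ is
harmless. By Claim 2, every list of $h$ members of $R_S$ is good, and so it
satisfies $\varepsilon$.
\end{proof}

By Theorem \ref{delta}, $[\alpha_1,\dots,\alpha_r]=0$ if and only if the last
entry of each tuple in $\Delta(\alpha_1,\dots,\alpha_r)$ is the value of $q_r$ on
the others. Lemma \ref{local} therefore applies to each of the following
statements:
\begin{itemize}
\item the higher commutator of the congruences generated by given pairs is zero;
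\item a given polynomial collapses $\Cg(a,b)$ to $0$;
\item a given form annihilates a variety $\cU$ with a given finite basis, where
  $\al S/\mu\in\cU$.
\end{itemize}
In the last case there is one equation for each identity in the basis. All three
statements pass to subalgebras that contain the data. So it is enough to verify
them in the small subalgebras that also contain some prescribed elements.

\begin{theorem} \label{basis}
A finite Mal'cev algebra with supernilpotent primary centralizers is finitely
based.
\end{theorem}

\begin{proof}
We show by induction that every $\cU_i$ is finitely based. This is clear for
$i=1$. Suppose that $\cU=\cU_{i-1}$ has a finite basis $\Sigma$, and put
$\cV=\cU_i$. We prove that $\cV^{(n)}=\cV$ for large $n$.

A quantity is \emph{bounded} if it has an upper bound that depends only on
$\al A$, $i$ and $\Sigma$. A subalgebra is \emph{small} if it has a bounded number
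of generators. Only finitely many bounds occur in the proof. We take $n$ so large
that all small subalgebras that occur lie in $\cV$, and hence have bounded size,
and that all uses of Lemma \ref{local} are valid.

\begin{claim}
If $\al S\in\cV^{(n)}\setminus\cU$ is subdirectly irreducible, then the
centralizer $\nu$ of its monolith $\mu$ has bounded index.
\end{claim}

Some identity in $\Sigma$ takes distinct values $a,b$ at a tuple $\tup u$. Let
$\Sg(\tup u)=\{c_1,\dots,c_r\}$; the number $r$ is bounded. For $z\in S$ consider
the statement
\[
[\Cg(a,b),\Cg(z,c_1),\dots,\Cg(z,c_r)]=0.
\]
It holds in every small subalgebra containing $\tup u$ and $z$. Indeed, take a
subdirectly irreducible quotient that separates $a$ from $b$. By Lemma
\ref{values}, $(a,b)$ lies in its monolith, and some $(z,c_j)$ centralizes the
monolith. By Lemma \ref{local}, the statement holds in $\al S$.

If no $(z,c_j)$ were in $\nu$, then $[\mu,\Cg(z,c_j)]=\mu$ for all $j$. The nested
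commutator would contain $\mu$, and so would the displayed one. Hence $\nu$ has at
most $r$ classes.

\begin{claim}
If $\cV^{(n)}\ne\cV$, then $\cV^{(n)}\setminus\cV$ contains a finite algebra.
\end{claim}

Take a finitely generated $\al G\in\cV^{(n)}\setminus\cV$, and let $\tau\ne0$ be
the least congruence with $\al G/\tau\in\cV$. It has finite index. Since the type
is finite, it is finitely generated. So there is a congruence $\psi$ maximal with
$\psi\ngeq\tau$. The algebra $\al G/\psi$ is subdirectly irreducible and not in
$\cV$, and its monolith $(\psi\vee\tau)/\psi$ has finite index. By Claim 1 and
Lemma \ref{atom}, each class of the monolith lies in a small subalgebra. Hence
$\al G/\psi$ is finite.

\smallskip
Suppose now that $\cV^{(n)}\ne\cV$, and let $\al S$ be a member of
$\cV^{(n)}\setminus\cV$ of least size. It is subdirectly irreducible, its proper
subalgebras and quotients lie in $\cV$, and it is not $n$-generated. Let $\mu$ be
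its monolith, with centralizer $\nu$. By Claim 1, $\nu\ne0$, so $\mu$ is abelian,
say of characteristic $p$. All other prime quotients lie above $\mu$. Hence all
centralizers of prime quotients of $\al S$ have bounded index.

From now on we only consider subalgebras $\al B$ that contain a fixed transversal
of $\nu$ and a fixed nontrivial pair of $\mu$. Then $\mu|_B$ is an atom of
characteristic $p$ with centralizer $\nu|_B$.

\begin{claim}
$\al S/\mu\in\cU$.
\end{claim}

Otherwise an identity in $\Sigma$ takes values $(a,b)\notin\mu$ at some $\tup u$.
Choose $\mu\prec\theta\le\Cg(a,b)$, and let $\eta$ be the meet of $\nu$ and the
centralizer of $\mu\prec\theta$. Take a small subalgebra $\al B$ that contains
$\tup u$, a transversal of $\eta$, and a pair from $\theta\setminus\mu$. If
$[\theta,\eta]\ne0$, we also include a failure of \eqref{eq:hom} for
$\theta,\eta$. By Lemma \ref{atom}, $\mu|_B\prec\theta|_B$.

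We first show that every nonzero congruence $\gamma\le\theta|_B$ contains
$\mu|_B$. If not, then $\gamma\wedge\mu|_B=0$ and $\gamma\vee\mu|_B=\theta|_B$. So
$[\theta|_B,\eta|_B]=[\gamma,\eta|_B]\le\gamma\wedge\mu|_B=0$. By the choice of
$\al B$, it follows that $[\theta,\eta]=0$. Take a nontrivial pair
$(c,d)\in\gamma$. There are a term $t$ and a tuple $\tup v$ in $S$ such that
$(t(c,\tup v),t(d,\tup v))$ is a nontrivial pair of $\mu$. Since $\eta$ centralizes
$\theta$ both modulo $0$ and modulo $\mu$, this remains true when $\tup v$ is
replaced by an $\eta$-congruent tuple in $B$. Hence $\gamma\wedge\mu|_B\ne0$, a
contradiction.

Let $W=e(B)$ be a minimal set of $\mu|_B\prec\theta|_B$, and take
$(c,d)\in\theta|_W\setminus\mu$. By the last paragraph, a polynomial $g$ of $\al B$
maps $(c,d)$ to a nontrivial pair of $\mu$. Put $f=ge$. We show that $f$ collapses
every prime quotient $\delta'\prec\theta'$ of $\al B$. Otherwise there is
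$(x,y)\in\theta'|_W$ with $(g(x),g(y))\notin\delta'$. Then there is a polynomial
$g'$ such that $eg'g$ fixes $x$ and $y$ modulo $\delta'$. No power of $eg'g$ is
constant on $W$, so this map permutes $W$. But it maps $(c,d)$ into $\mu$, which is
impossible for a polynomial permutation.

Let $\al B'\ge\al B$ be small. Consider a subdirectly irreducible quotient of
$\al B'$ that separates $a$ from $b$. By Lemma \ref{values}, $(a,b)$ generates its
monolith, and the image of $B$ meets every class of the centralizer. By Lemma
\ref{atom}, the monolith restricts to an atom on the image of $B$. The polynomial
$f$ collapses this atom, and hence the monolith. It follows that $f$ collapses
$\Cg^{\al B'}(a,b)$ to $0$. By Lemma \ref{local}, the same holds for
$\Cg^{\al S}(a,b)$. This contradicts $f(c)\ne f(d)$, and proves the claim.

\smallskip
We can now speak of forms that annihilate $\cU$ in $\al S$ and its subalgebras. Put
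\[
\iota_B=\{(c,d)\in\nu|_B:[c]-[d]\text{ annihilates $\cU$ in $\al B$}\}.
\]
This is an equivalence relation closed under unary polynomials, so it is a
congruence. Clearly $\iota_S|_B\le\iota_B$. If $\tup y\mathrel{\iota_B}\tup y'$,
then $[\tup y]-[\tup y']$ annihilates $\cU$ in $\al B$, as we see by changing one
entry at a time.

Every congruence $\psi$ with $\psi\wedge\mu|_B=0$ lies below $\iota_B$. Indeed,
$\psi\le\nu|_B$, and for $(c,d)\in\psi$ and a $\cU$-pair $(P,Q)$, the elements
$Q(d)$ and $q(Q(c),P(c),P(d))$ are congruent modulo both $\psi$ and $\mu$.

We call $\beta$ \emph{solvable modulo $\iota$} if some term of its derived series
lies below $\iota$. Equivalently, all prime quotients between $\beta\wedge\iota$ and
$\beta$ are abelian. We write $\sigma_B$ for $\sigma(\mu|_B)$.

\begin{claim}
Every $p$-irreducible congruence $\alpha\le\nu$ of $\al S$ is solvable modulo
$\iota_S$.
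\end{claim}

Suppose not, and let $\gamma\le\alpha$ be minimal such that $\gamma$ is not solvable
modulo $\iota_S$. Then $\gamma$ is join irreducible with nonabelian top, and
$\gamma^-$ is solvable modulo $\iota_S$. Let $\pi$ be the centralizer of this top.
Then $\gamma\nleq\pi$, so $\alpha\nleq\pi$.

Take a small subalgebra $\al H$ that contains a transversal of $\nu\wedge\pi$ and a
pair from $\gamma\setminus\gamma^-$. For every $\al B\ge\al H$, Lemma \ref{atom}
shows that $\gamma^-|_B\prec\gamma|_B$ is a nonabelian prime quotient with
centralizer $\pi|_B$. By Lemma \ref{modular}(i), there is a pair
$(c,d)\in\gamma|_H\setminus\gamma^-$ such that $\Cg^{\al H}(c,d)$ equals its
commutator with itself. The same then holds for $\Cg^{\al B}(c,d)$.

The pair $(c,d)$ generates $\gamma$, so it is not in $\iota_S$. By Lemma
\ref{local}, there is a small $\al B\ge\al H$ with $(c,d)\notin\iota_B$. Thus
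$\gamma|_B$ is not solvable modulo $\iota_B$. On the other hand, $\gamma^-|_B$ is
solvable modulo $\iota_B$, and so is $\sigma_B$, by Lemma \ref{sigma}. Hence
$\gamma|_B\nleq\sigma_B\vee\gamma^-|_B$. This gives
$\sigma_B\wedge\gamma|_B\le\gamma^-|_B$, and therefore $\sigma_B\le\pi|_B$.

But $\al B$ maps onto $\al S/(\nu\wedge\pi)$. In this quotient the image of $\alpha$
is $p$-irreducible, lies below the image of $\nu$, and does not lie below the image
of $\pi$. It lifts to a $p$-irreducible congruence of $\al B$ that is below
$\nu|_B$ and not below $\pi|_B$. This contradiction proves the claim.

\smallskip
Some identity $P\approx Q$ of $\cV$ fails in $\al S$ at a tuple $\tup x$. Apply
Proposition \ref{forms} to $\al S$, $\nu$ and $\tup x$, with $Z=\emptyset$ and a
bounded $M\ge m$. We obtain $\varphi\colon\al F\to\al S$, $\lambda$ and $g$. The
size of $\al F$, and the number and length of the points of $\lambda$, are bounded.

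\begin{claim}
The form $\varphi(\lambda)$ annihilates $\cU$ in $\al S$.
\end{claim}

By Lemma \ref{local}, it is enough to prove this in each small subalgebra $\al B$
containing $\varphi(F)$. In case (a), this is Lemma \ref{annihilate}(i).

In case (b), let $(a,b)$ be the image of one of the $k_0$ pairs, and put
$\beta=\Cg^{\al B}(a,b)$. By Claim 4, $\beta$ is solvable modulo $\iota_B$. Suppose
that $\beta\nleq\sigma_B\vee\iota_B$, and choose $\delta\prec\beta$ with
$\delta\ge\beta\wedge(\sigma_B\vee\iota_B)$. This quotient is abelian, say of
characteristic $\ell$. The $p$-irreducible congruence of $\al F$ generated by our
pair lies below $\varphi^{-1}(\beta)$ and not below $\varphi^{-1}(\delta)$. So the
classes of its top are sections of $\ell$-groups, and $\ell=p$. Lemma
\ref{modular}(i) now gives a $p$-irreducible congruence below $\beta\le\nu|_B$ and
not below $\delta$. This contradicts $\delta\ge\beta\wedge\sigma_B$.

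Hence $a\mathrel{\sigma_B}b'\mathrel{\iota_B}b$ for some $b'$. The cube form of the
resulting $k_0$ pairs $(a,b')$ annihilates $\cU$ by Lemma \ref{annihilate}(ii). Its
points are $\iota_B$-congruent to the corresponding points of $\varphi(\lambda)$.
This proves the claim.

\smallskip
Thus $g(\varphi(\lambda))$ annihilates $\cU$ in $\al S$. The identity $P\approx Q$
holds in $\cU$ and in all proper subalgebras of $\al S$. It follows that
$P(\tup x)=Q(\tup x)$. This contradiction shows that $\cV^{(n)}=\cV$.
\end{proof}

\section{Varieties with infinitely many subvarieties}

When condition (3) fails, quotients of the relations
$\Delta(\alpha,\dots,\alpha)$ generate infinitely many varieties.

\begin{proposition} \label{many}
Let $\al S$ be a finite subdirectly irreducible Mal'cev algebra whose monolith
$\mu$ has characteristic $p$. Suppose that a $p$-irreducible congruence $\alpha$
centralizes $\mu$ and is not supernilpotent. Then $\Var(\al S)_{|S|}$ has
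infinitely many subvarieties.
\end{proposition}

\begin{proof}
Let $W=e(S)$ be a minimal set of the top of $\alpha$, and choose
$(a,b)\in\alpha|_W\setminus\alpha^-$. There are $n_0\ge2$ and $\gamma\ne0$ such
that the $n$-ary commutator $[\alpha,\dots,\alpha]$ equals $\gamma$ for all
$n\ge n_0$.

\begin{claim}
There is $o\in S$ such that for every $n$ some polynomial $S^n\to o/\mu$ has value
$o$ at all points of $\{a,b\}^n$ except $(b,\dots,b)$, and a different value there.
\end{claim}

Let $W'=e'(S)$ be a minimal set of $\mu$. Consider the polynomials
$f=f_j\cdots f_1e'$, where the $f_i$ map $W'$ into $W'$ and do not permute it.
Choose $f$ with $j\ge0$ maximal such that $f$ does not collapse $\gamma$ to $0$. Any
nontrivial pair in $f(\gamma)$ can be sent to a nontrivial pair of $\mu$ by a
polynomial map $W'\to W'$. By maximality this map is a permutation. Hence
$f(\gamma)\subseteq\mu$. Choose $(c,d)\in\gamma$ with $f(c)\ne f(d)$, and put
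$o=f(c)$.

By Theorem \ref{delta}(i), there is a polynomial $P(y_1,\dots,y_{n_0},\tup x)$ that
has value $d$ at $(b,\dots,b)$ and value $c$ elsewhere on $\{a,b\}^{n_0+n}$. For
each $i\le n_0$ in turn, replace $P$ by $q(P,P|_{y_i=a},c)$. This keeps those
values, and afterwards $P(\tup y,\tup x)=c$ for all $\tup x\in S^n$ whenever some
$y_i$ is $a$. By Theorem \ref{delta}(i) again, $P(b,\dots,b,\tup x)\in c/\gamma$ for
all $\tup x$. The polynomial $f(P(b,\dots,b,\tup x))$ proves the claim.

\smallskip
Let $\mathcal P_n$ be the $\FF_p$-vector space of polynomial functions
$W^n\to o/\mu$.

\begin{claim}
For every $n$ there is $w\in\mathcal P_n$ that depends only on the
$\alpha^-$-classes of its arguments and has a nonzero alternating sum over
$\prod_i\{a_i,b_i\}$ for some pairs $(a_i,b_i)\in\alpha|_W$.
\end{claim}

Let $G$ be the $p$-group of unary polynomial maps on $W$ with coefficient $1$. For
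a function $v$ on $W$ with values in an $\FF_p$-space and $g\in G$, put
$\partial_gv=v\circ g-v$. A \emph{difference of order $r$} is an operator
\[
v\mapsto(Dv)(y)-(Dv)(x),
\]
where $(x,y)\in\alpha|_W$ and $D$ is a product of $r-1$ operators $\partial_g$.
Applied in one variable, it maps $\mathcal P_n$ to $\mathcal P_{n-1}$. Operators in
different variables commute.

Call $(r_1,\dots,r_n)$ \emph{attained} if differences of these orders, applied in
the respective variables, give a nonzero value on some member of $\mathcal P_n$.
Subtuples and permutations of attained tuples are attained. By Claim 1, all tuples
$(1,\dots,1)$ are attained. The entries of attained tuples are bounded, since the
augmentation ideal of $\FF_pG$ is nilpotent.

Write $r^{[n]}$ for $n$ copies of $r$. Let $r$ be largest such that $(r^{[n]})$ is
attained for all $n$. Then there is a largest $j\ge0$ such that
$((r+1)^{[j]},r^{[n]})$ is attained for all $n$. Choose $n_1$ such that
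$((r+1)^{[j+1]},r^{[n_1]})$ is not attained.

Take a function and differences that attain $((r+1)^{[j]},r^{[n_1+n]})$, and apply
the first $j+n_1$ of these differences. The resulting function in $\mathcal P_n$
attains $(r^{[n]})$. By the choice of $n_1$, it is sent to the zero function by
every difference of order $r+1$ in a single variable. Now apply the operators $D$
from the remaining $n$ differences. We get $w\in\mathcal P_n$ with the required
nonzero alternating sum, and every difference of order $2$ in a single variable
sends $w$ to zero.

Let $v$ be obtained from $w$ by fixing all variables but one, and let
$(x,y)\in\alpha^-|_W$. Put $x'=eq(b,a,x)$. The permutation $z\mapsto eq(z,a,x)$
maps $(b,a)$ to $(x',x)$, so this pair generates $\alpha$. Hence there is a
polynomial map $h\colon W\to W$ with $h(x')=x$ and $h(x)=y$. It maps a pair outside
$\alpha^-$ into $\alpha^-$, so its coefficient is $0$. Therefore
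$g(z)=eq(h(z),x,z)$ lies in $G$. It fixes $x'$ and sends $x$ to $y$. Thus
\[
v(y)-v(x)=(\partial_gv)(x)-(\partial_gv)(x')=0,
\]
which proves the claim.

\smallskip
Let $\al X_l$ be the quotient of the $l$-dimensional relation
$\Delta(\alpha,\dots,\alpha)$ by the congruence of Lemma \ref{theta} with
coefficients $(-1)^{|J|}$. Name the classes of the constant tuples by constants, so
that $\al X_l\in\Var(\al S)_{|S|}$. For $w$ from Claim 2, consider the identity
\begin{equation} \label{eq:separate}
w(e(x_1),\dots,e(x_n))\approx o.
\end{equation}
It holds in $\al X_l$ if and only if $w(e(\tup u_1),\dots,e(\tup u_n))$ has
alternating sum zero for all $\tup u_i\in\Delta(\alpha,\dots,\alpha)$. For $l=n$ it
fails at the generators given by the pairs $(a_i,b_i)$.

Let $l>(p-1)|S|^n$. Since $\alpha/\alpha^-$ is abelian, modulo $\alpha^-$ we have
$\tup u_i(J)=\sum_{j\in J}d_{ij}$ in an $\FF_p$-vector space with zero
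$\tup u_i(\emptyset)$. Some $p$ directions $j$ have the same vector $(d_{ij})_i$.
Fix $J$ outside these directions. The value of $w$ is then a function $F(t)$ of the
number $t$ of these directions that lie in $J$, and $F(p)=F(0)$. Its alternating
sum over them is
\[
\sum_{t=0}^p(-1)^t\binom ptF(t)=F(0)+(-1)^pF(p)=0.
\]
So \eqref{eq:separate} holds in $\al X_l$. Thus, for each $n$, we have
$\Var(\al X_n)\ne\Var(\al X_l)$ for all large $l$, and there are infinitely many
such varieties.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
$(3)\to(1)$. By Lemma \ref{sigma}, the condition in Definition \ref{def:main} holds
for all finite subdirectly irreducible members of $\Var(\al A)$. Constants change
neither congruences nor commutators. So every algebra in (1) has supernilpotent
primary centralizers, and Theorem \ref{basis} applies.

$(1)\to(2)$. The variety $\Var(\al A)_c$ is generated by the finitely many
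expansions of $\al A$. Aichinger and Mayr \cite{am16} proved that every subvariety
of a finitely generated Mal'cev variety is generated by a finite algebra. So by (1),
all subvarieties of $\Var(\al A)_c$ are finitely based.

Suppose that $\cW_1,\cW_2,\dots$ are distinct subvarieties. For each $n$ there are
only finitely many possibilities for their sets of $n$-variable identities. After
passing to a subsequence, we may assume that these sets are eventually constant for
each $n$. The limits form the equational theory of a subvariety $\cW$. Choose $n$
such that $\cW$ has a basis in $n$ variables and is generated by an $n$-generated
algebra. Any variety with the same $n$-variable identities as $\cW$ then equals
$\cW$. So $\cW_j=\cW$ for all large $j$, a contradiction.

$(2)\to(3)$. This is Proposition \ref{many}.
\end{proof}

\end{document}
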